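\documentclass{llncs}

\usepackage{microtype}
\usepackage{amssymb, amsmath}

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\envy}{\mathit{envy}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\loss}{\mathit{loss}}

\title{Approximating Envy-Free Revenue with Limited Supply: a PTAS for the Highway Problem and a Reduction to Unlimited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study envy-free revenue maximization with limited supply and
single-minded buyers. There are $m$ items, item $j$ comes in $c_j$
copies, and each buyer wants one bundle in full or nothing. The seller
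must price the items so that every buyer who strictly prefers to buy can
be served. The best known guarantees, due to Cheung and Swamy (FOCS
2008), lose a factor $\log c_{max}$, even in the highway problem, where
the bundles are subpaths of a path. We give a deterministic polynomial
time approximation scheme for the highway problem with arbitrary
supplies. Its output is exactly envy-free and respects all supplies. As
the problem is strongly {\sf NP}-hard, this settles its approximability.
For arbitrary bundles, we prove that a $\rho$-approximation for unlimited
supply and an LP-based $\alpha$-approximation for social welfare yield a
$(\sqrt{\alpha}+\sqrt{\rho})^2$-approximation for limited supply. This
gives the ratios $O(\log m/\log\log m)$ for paths of a tree and $O(k)$
for bundles of size at most $k$. Finally, we consider highway buyers with
sharp multi-unit demands. If each demand is at most a fraction $\theta$
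of the supply, then, for small $\theta$, the best achievable ratio is
$1+O(\sqrt{\theta})$ and, unless {\sf P} $=$ {\sf NP}, at least
$1+\Omega(\theta)$. With unrestricted demands, a ratio of
$m^{1-\epsilon}$ is {\sf NP}-hard to achieve.
\end{abstract}

\section{Introduction}
A seller with a finite stock uses prices for two purposes. They produce
her revenue, and they decide who is left out. If a customer is turned
away although she would gladly pay the posted price, she envies those who
are served. The envy-free pricing problem \cite{GHKKKM05} asks for the
prices of maximum revenue under which this never happens.

The two purposes are hardest to reconcile when the requests are
all-or-nothing. Bil\`o, Flammini and Monaco \cite{BFM13} studied buyers
with {\em sharp demands} \cite{CDGZ12}, who want an exact number of
items. They proved that the optimal revenue from $m$ items cannot be
approximated within $O(m^{1-\epsilon})$ unless {\sf P} $=$ {\sf NP}, and
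they remarked that limited supply appears to be harder than unlimited
supply in general.

In this work, we determine how much harder it is in the classical
all-or-nothing model, that of {\em single-minded} buyers, each of whom
wants one fixed bundle. Its best known special cases were introduced in
\cite{GHKKKM05}. In the {\em tollbooth problem}, the items are the edges
of a tree and the bundles are paths. In the {\em highway problem}, the
tree is itself a path. The latter describes the sale of road segments, of
bandwidth along a line, or of rooms and machines over consecutive time
slots, all of which have finite capacity.

Envy-freeness changes the optimum already on a path with two edges. Let
their supplies be $1$ and $2$, and let three buyers want $\{1\}$,
$\{1,2\}$ and $\{2\}$, with values $1$, $2$ and $2$. A seller who may
turn away the first buyer earns $4$ with the prices $(0,2)$. No envy-free
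outcome earns more than $3$.

\medskip
\noindent{\bf Related Work.} Most results for single-minded buyers assume
unlimited supply. Briest and Krysta \cite{BK06} gave an
$O(\log k+\log B)$-approximation when bundles have at most $k$ items and
each item is wanted by at most $B$ buyers, and Balcan and Blum
\cite{BB07} gave an $O(k)$-approximation. Gamzu and Segev \cite{GS17}
obtained the ratio $O(\log m/\log\log m)$ for the tollbooth problem. The
highway problem is strongly {\sf NP}-hard and has no FPTAS unless
{\sf P} $=$ {\sf NP} \cite{ERRS09}. After a quasi-polynomial time scheme
\cite{ESZ07}, Grandoni and Rothvo\ss\ \cite{GR16} found a PTAS for it.

With limited supply, the general problem is hard to approximate within
$m^{1/2-\epsilon}$ \cite{GLSU06}. Cheung and Swamy \cite{CS08} turned any
LP-based $\alpha$-approximation for social welfare into an envy-free
$O(\alpha\log c_{max})$-approximation for revenue, where $c_{max}$ is the
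largest supply. This gives $O(\sqrt m\log c_{max})$ in general, and
$O(\log c_{max})$ for the highway problem, the tollbooth problem and
bundles of size two. They compare the revenue with the optimal welfare,
and against this benchmark the logarithm is unavoidable even for one
item. To the best of our knowledge, these ratios have not been improved.

Better ratios are known when envy-freeness is relaxed. For the highway
problem, Elbassioni \cite{E12} gave a scheme which runs in
quasi-polynomial time and is only approximately envy-free. Grandoni and
Wiese \cite{GW19} gave a PTAS for the variant in which the seller may
reject any buyer. That variant is studied for other bundles and
valuations in \cite{EFS10,FM19}.

\medskip
\noindent{\bf Our Contribution.} Our main result (Theorem~\ref{ptas}) is
a deterministic PTAS for the envy-free highway problem with arbitrary
supplies and values. Neither envy-freeness nor the supplies are relaxed.

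Our second result (Theorem~\ref{generic}) holds for any family of
bundles. It reduces limited supply to unlimited supply, with ratio
$(\sqrt\alpha+\sqrt\rho)^2\leq 2(\alpha+\rho)$, where $\rho$ is the ratio
available for unlimited supply. Hence, whenever $\alpha$ is a constant,
the two problems have the same approximability up to a constant factor.
The resulting ratios for envy-free pricing with limited supply are as
follows.

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Bundles & By \cite{CS08} & This paper\\
\hline
subpaths of a path & $O(\log c_{max})$ & $1+\epsilon$\\
paths of a tree & $O(\log c_{max})$ & $O(\log m/\log\log m)$\\
at most $k$ items & $O(k\log c_{max})$ & $O(k)$\\
arbitrary & $O(\sqrt m\log c_{max})$ & $O(\sqrt m+\log c_{max})$\\
\hline
\end{tabular}
\end{center}

Finally, we let each highway buyer have a sharp demand for several copies
of her path. The PTAS extends with a small loss to demands which are
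small with respect to the supply (Theorem~\ref{sharpalg}). Some loss is
necessary, and unrestricted demands lead to the same polynomial
inapproximability as in the model of \cite{BFM13}
(Theorem~\ref{sharphard}).

The PTAS has two new ingredients. The first is a pricing scheme which
removes a small total amount of envy at a small cost in revenue. It lets
us treat envy as a penalty in the objective function. The second deals
with the buyers who lose. As in \cite{GR16}, which builds on \cite{A98},
we cut the highway recursively at points which are random with respect to
the optimal prices. There, the few buyers who are badly cut can be
ignored. Here they cannot, because the losers may vastly outnumber the
winners, and a tiny fraction of them can exhaust the supply. We show that
one can cut at points around which the prices, at all scales
simultaneously, have a description of logarithmic length which certifies
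that the relevant losers are priced out. The reason is that a Lipschitz
function is almost linear at all but a bounded number of scales around a
typical point. This is the quantitative differentiation principle of
Dorronsoro \cite{D85}, and we prove the version that we need.

The use of dual solutions for reduced supplies as envy-free prices is due
to \cite{CS08}. Price profiles around a cut point, of quasi-polynomial
number, appear in \cite{ESZ07}. Our handling of the supplies in the
dynamic program is in the spirit of \cite{GW19}.

\section{Model and Preliminaries}
A market has a set $M=\{1,\ldots,m\}$ of {\em items} and a set
$N=\{1,\ldots,n\}$ of {\em buyers}. Item $j$ has an integer {\em supply}
$c_j\geq 1$. Buyer $i$ has a non-empty {\em bundle} $S_i\subseteq M$ and
a rational {\em value} $v_i>0$, which she obtains if and only if she
receives all of $S_i$. We write $v_{max}=\max_i v_i$,
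$\xi^+=\max\{\xi,0\}$ and, for a vector $\bp$ indexed by the items,
$p(S)=\sum_{j\in S}p_j$.

An {\em outcome} is a pair $(\bx,\bp)$ made of an {\em allocation vector}
$\bx\in[0,1]^n$ and a {\em price vector} $\bp\geq 0$. The {\em load} of
item $j$ is $\ell_j(\bx)=\sum_{i:j\in S_i}x_i$, and the {\em revenue} is
$\rev(\bx,\bp)=\sum_i x_i\,p(S_i)=\ell(\bx)\cdot\bp$. The outcome is {\em
feasible} if $\ell(\bx)\leq\bc$, and {\em integral} if
$\bx\in\{0,1\}^n$. In an integral outcome, the buyers with $x_i=1$ are
the {\em winners}.

\begin{definition}
An outcome is envy-free if $x_i=1$ whenever $p(S_i)<v_i$, and $x_i=0$
whenever $p(S_i)>v_i$. A solution is an outcome which is integral,
feasible and envy-free.
\end{definition}

We look for a solution of maximum revenue, and we denote this revenue by
$\opt$. The supply is {\em unlimited} if $c_j\geq n$ for each $j$. In a
{\em highway instance}, there is a path with {\em vertices}
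$0,\ldots,m$, item $j$ is the edge between $j-1$ and $j$, and
$S_i=\{s_i+1,\ldots,t_i\}$ for two {\em endpoints} $s_i<t_i$.

Let $U(\bp)=\sum_i(v_i-p(S_i))^+$. For a vector $\bu\geq 0$ of possibly
fractional supplies, linear programming duality gives
\begin{equation}\label{duality}
\max\Big\{\sum_i v_ix_i:\ \bx\in[0,1]^n,\ \ell(\bx)\leq\bu\Big\}
=\min_{\by\geq 0}\big\{\bu\cdot\by+U(\by)\big\}.
\end{equation}
We call a pair $(\bx,\by)$ of optimal solutions of the two sides an {\em
equilibrium for $\bu$}. It can be computed in polynomial time.

\begin{lemma}[\cite{CS08}]\label{equilibrium}
An equilibrium $(\bx,\by)$ for $\bu$ is an envy-free outcome of revenue
$\bu\cdot\by$. Moreover, $\ell_j(\bx)=u_j$ whenever $y_j>0$.
\end{lemma}

\begin{proof}
We have $\sum_i v_ix_i=\ell(\bx)\cdot\by+\sum_i x_i(v_i-y(S_i))$. Term by
term, this is at most $\bu\cdot\by+U(\by)$, and by (\ref{duality})
equality holds in every term.\qed
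\end{proof}

An {\em $\alpha$-packing algorithm} for a family of bundles receives
buyers with bundles in the family, a non-negative weight for each of
them, and non-negative integer supplies. In polynomial time, it returns a
feasible integral allocation vector whose weight is at least $1/\alpha$
times that of any feasible fractional one. For highway instances we can
take $\alpha=1$, since interval matrices are totally unimodular.

\begin{lemma}[\cite{CS08}]\label{rounding}
With an $\alpha$-packing algorithm, a feasible envy-free outcome
$(\bx,\bp)$ can be turned into a solution of revenue at least
$\rev(\bx,\bp)/\alpha$.
\end{lemma}

\begin{proof}
Keep the prices and serve all the buyers with $p(S_i)<v_i$. They have
$x_i=1$, so they fit. Run the packing algorithm on the remaining supply
and on the buyers with $p(S_i)=v_i$, with weights $p(S_i)$. The
restriction of $\bx$ to these buyers is feasible for the remaining
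supply, and the claim follows.\qed
\end{proof}

\section{A Pricing Scheme for Outcomes with Small Envy}
We measure the envy of an outcome by the total utility that the buyers
miss with respect to their best choices:
\begin{eqnarray*}
\envy(\bx,\bp) & = & U(\bp)-\sum_i x_i(v_i-p(S_i))\\
& = & \sum_i\Big(x_i(p(S_i)-v_i)^++(1-x_i)(v_i-p(S_i))^+\Big).
\end{eqnarray*}
This quantity is zero exactly for envy-free outcomes. The next lemma
shows that envy can be removed by offering slightly less than what is
currently sold and letting the market find the prices.

\begin{lemma}\label{repair}
Let $(\bx,\bp)$ be any outcome, let $0<\tau<1$, and let
$(\widetilde\bx,\widetilde\bp)$ be an equilibrium for
$(1-\tau)\ell(\bx)$. Then $(\widetilde\bx,\widetilde\bp)$ is envy-free
and
$$\rev(\widetilde\bx,\widetilde\bp)\geq
(1-\tau)\Big(\rev(\bx,\bp)-\frac{\envy(\bx,\bp)}{\tau}\Big).$$
\end{lemma}

\begin{proof}
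Let $\bu=\ell(\bx)$. By (\ref{duality}) and the definition of envy,
$$\bu\cdot\widetilde\bp+U(\widetilde\bp)\geq\sum_i v_ix_i
=\bu\cdot\bp+U(\bp)-\envy(\bx,\bp).$$
Since $\widetilde\bp$ is an optimal dual solution for $(1-\tau)\bu$,
$$(1-\tau)\bu\cdot\widetilde\bp+U(\widetilde\bp)\leq
(1-\tau)\bu\cdot\bp+U(\bp).$$
Subtracting, we get
$\tau\,\bu\cdot\widetilde\bp\geq\tau\,\rev(\bx,\bp)-\envy(\bx,\bp)$. By
Lemma~\ref{equilibrium}, the new outcome is envy-free and has revenue
$(1-\tau)\bu\cdot\widetilde\bp$.\qed
\end{proof}

\section{Results for Generic Instances}
Fix a family of bundles which has an $\alpha$-packing algorithm and a
$\rho$-approximation algorithm for unlimited supply. Algorithm {\sf
Surcharge} computes an equilibrium $(\bx,\by)$ for $\bc$ and returns the
better of the following two outcomes.
\begin{enumerate}
\item The solution obtained from $(\bx,\by)$ by Lemma~\ref{rounding}.
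\item Let $N^+=\{i:v_i>y(S_i)\}$. The {\em residual instance} has
unlimited supply and the buyers of $N^+$, with values $v_i-y(S_i)$.
Compute $\rho$-approximate prices $\bp'$ for it. Charge $\by+\bp'$, and
serve the buyers of $N^+$ who can afford their bundles.
\end{enumerate}

\begin{theorem}\label{generic}
Algorithm {\sf Surcharge} returns a
$(\sqrt\alpha+\sqrt\rho)^2$-approximate solution.
\end{theorem}

\begin{proof}
Every buyer of $N^+$ has $x_i=1$, so the second outcome is feasible. It
is envy-free, since the buyers outside $N^+$ have no positive utility
even at the prices $\by$. Let $R$ be the returned revenue and $\opt'$ the
optimum of the residual instance. Then $\bu=\bc$ in
Lemma~\ref{equilibrium} gives $\bc\cdot\by\leq\alpha R$, and the second
outcome gives $\opt'\leq\rho R$.

Let $\bp^*$ be the prices of an optimal solution and let $0<\tau<1$. Its
winners with $y(S_i)\geq\tau p^*(S_i)$ fit in the supply, so together
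they pay at most $\bc\cdot\by/\tau$. Each other winner satisfies
$v_i-y(S_i)>(1-\tau)p^*(S_i)$. Hence, she belongs to $N^+$ and buys at
the prices $(1-\tau)\bp^*$ in the residual instance. These winners thus
pay at most $\opt'/(1-\tau)$ in total. We obtain
$\opt\leq\big(\frac\alpha\tau+\frac\rho{1-\tau}\big)R$, and we choose
$\tau=\sqrt\alpha/(\sqrt\alpha+\sqrt\rho)$.\qed
\end{proof}

\begin{corollary}
With limited supply, the optimal envy-free revenue can be approximated
within $O(\log m/\log\log m)$ for paths of a tree, within $O(k)$ for
bundles of size at most $k$, and within $O(\sqrt m+\log c_{max})$ for
arbitrary bundles.
\end{corollary}

\begin{proof}
For paths of a tree, $\alpha=4$ \cite{CMS07} and
$\rho=O(\log m/\log\log m)$ \cite{GS17}. For bundles of size at most $k$,
$\alpha\leq k$ \cite{PP14} and $\rho=O(k)$ \cite{BB07}. In general,
$\alpha=O(\sqrt m)$ \cite{KS04}. In the residual instance, each item is
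wanted by at most $c_{max}$ buyers, so $\rho=O(\log m+\log c_{max})$ by
\cite{BK06}.\qed
\end{proof}

\section{Results for Highway Instances}
Theorem~\ref{generic} and the PTAS of \cite{GR16} already give the ratio
$4+\epsilon$ on highway instances. In this section we obtain
$1+\epsilon$. Fix $\epsilon\leq 1/16$ such that $1/\epsilon$ is a power
of two, and define the constants
$$\eta=\epsilon^3,\qquad\delta=\epsilon^5,\qquad\kappa=\frac{\eta}{256},
\qquad H=\frac1{\eta\kappa}.$$
Note that $H$ is a power of two. The degree of our polynomials may depend
on $\epsilon$, and logarithms are in base two.

Pricing each item at $\max_i v_i/|S_i|$ and serving one buyer who attains
this maximum shows that $\opt\geq v_{max}/m$. We scale the values so that
$v_{max}=2nm^2/(\delta\epsilon^2)$, and we set $T=3mv_{max}+1$. Thus, $T$
is a polynomially bounded integer and $2nm/\delta\leq\epsilon^2\opt$.

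Throughout the section, $\by$ is the price vector of an equilibrium for
$\epsilon\bc$. Buyer $i$ is {\em rich} if $v_i>y(S_i)$, and {\em poor}
otherwise.

\begin{lemma}\label{reference}
We have $\bc\cdot\by\leq\opt/\epsilon$. For each item $j$, we have
$y_j\leq v_{max}$, and at most $\epsilon c_j$ rich buyers want $j$.
\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{equilibrium} and~\ref{rounding}
with $\alpha=1$. If $y_j>0$, then item $j$ has positive load in the
equilibrium, so some buyer can afford it. Finally, all the rich buyers
are fully served in the equilibrium.\qed
\end{proof}

Since the rich buyers take little room, we will be able to serve the
envious ones at the end. So we only need to control the envy of the poor.

For the analysis, fix an optimal solution, with set of winners $X^*$ and
prices $\bp^*$. We may assume $p^*_j\leq v_{max}$, as lowering a larger
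price to $v_{max}$ affects no winner and creates no envy. Define the {\em
target prices}
$$w_j=\lceil p^*_j+\eta y_j\rceil+1/\delta,$$
which are unknown to the algorithm, and let $Q=\sum_{i\in X^*}w(S_i)$. By
Lemma~\ref{reference},
\begin{equation}\label{total}
0\leq Q-\opt\leq\eta\,\bc\cdot\by+2nm/\delta\leq 2\epsilon^2\opt.
\end{equation}
A {\em poor loser} is a poor buyer outside $X^*$. She has
$p^*(S_i)\geq v_i$ and $y(S_i)\geq v_i$, and therefore
\begin{equation}\label{slack}
w(S_i)\geq(1+\eta)v_i.
\end{equation}
For each vertex $z$, let $W(z)=\sum_{j\leq z}w_j$ and
$Y(z)=\sum_{j\leq z}y_j$. We think of $W(z)$ as the position of $z$.
Since $1\leq w_j\leq 3v_{max}$, the positions are distinct integers in
$[0,T)$.

\subsection{Sketching the Prices around a Cut}
An {\em interval} is a non-empty set of consecutive integers
$I=[a,a')\subseteq[0,T)$. An integer $b$ is a {\em balanced cut} of $I$
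if both $b-a$ and $a'-b$ are at least $|I|/4$.

\begin{definition}
A sketch for a balanced cut $b$ of $I$ is a function $\lambda$ on the
vertices such that
\begin{enumerate}
\item[(S1)] $\lambda(z)\leq(1-\kappa)|W(z)-b|$ for each vertex $z$;
\item[(S2)] $\lambda(s_i)+\lambda(t_i)\geq v_i$ for each poor loser $i$
with $v_i>1$, $W(s_i),W(t_i)\in I$ and $W(s_i)<b\leq W(t_i)$.
\end{enumerate}
\end{definition}

Listing, at each scale, the vertices at given distances from $b$ would
produce a sketch, but with quasi-polynomially many candidates. The
following lemma shows that polynomially many candidates suffice for a
constant fraction of the cuts.

\begin{lemma}\label{sketch}
Without knowing $\bw$, one can compute in polynomial time a family
$\cal L$ of functions such that each interval $I$ with $|I|\geq 2$ has at
least $|I|/6$ balanced cuts with a sketch in $\cal L$.
\end{lemma}

\begin{proof}
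Let $F:\mathbb{R}\to\mathbb{R}$ satisfy $F(W(z))=Y(z)$ for each vertex
$z$, be linear between consecutive positions, and be constant before
$W(0)$ and after $W(m)$. As $w_j\geq\eta y_j$, all its slopes lie in
$[0,1/\eta]$.

Fix $I=[a,a')$. A {\em scale} is a power of two $r$ with
$1\leq r\leq 4|I|$. Given $b\in I$ and a scale $r$, divide $[b-r,b+r]$
into $2H$ equal parts and consider the average slope of $F$ on each part.
We call $r$ {\em smooth} for $b$ if $r\geq H$ and these $2H$ numbers have
variance at most $\kappa^2$. Otherwise, $r$ is {\em rough} for $b$.

\smallskip\noindent{\em Many cuts have few rough scales.}
Let $G$ be the continuous function which equals $F$ on
$[a-4|I|,a'+4|I|]$ and is constant on either side of this segment. For
integers $h\geq 1$ and $k$, let $\mu_h(k)=(G(k+h)-G(k))/h$ and
$E(h)=\sum_{k\in\mathbb{Z}}\mu_h(k)^2$. The sum $\sum_k\mu_h(k)$ is the
total increase of $G$, which is at most $9|I|/\eta$. Hence,
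$0\leq E(h)\leq 9|I|/\eta^2$.

For an integer $b$ and a scale $r\geq H$, let $V(b,r)$ be the variance of
the numbers $\mu_{r/H}(b+kr/H)$, with $-H\leq k<H$. For $b\in I$, this is
the variance considered above. The mean of these numbers is
$\mu_{2r}(b-r)$, so
$$\sum_{b\in\mathbb{Z}}V(b,r)=E(r/H)-E(2r).$$
When we sum over the scales $r\geq H$, the only positive terms which may
survive are $E(1),E(2),E(4),\ldots,E(H)$. So the total is at most
$9|I|\log(2H)/\eta^2$, and at most $9H^2\log(2H)|I|$ pairs $(b,r)$ have
$V(b,r)>\kappa^2$. At most $|I|/6$ points $b$ can occur in more than
$54H^2\log(2H)$ such pairs. There are $\log H$ scales below $H$ at most,
and $I$ has at least $\lfloor|I|/2\rfloor\geq|I|/3$ balanced cuts.
Therefore, at least $|I|/6$ balanced cuts have at most $55H^2\log(2H)$
rough scales. Let $b$ be one of them.

\smallskip\noindent{\em The sketch.}
For each scale $r$, let $\Delta_r(z)=\min\{r,|W(z)-b|\}$. We define an
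estimate $\sigma_r(z)\leq\Delta_r(z)$. If $r$ is rough, $\sigma_r(z)$ is
the largest multiple of $r/H$ which does not exceed $\Delta_r(z)$.

If $r$ is smooth, let $\mu$ be the mean of the $2H$ slopes, rounded down
to a multiple of $\kappa$. Then
\begin{equation}\label{flat}
|F(\xi)-F(b)-\mu(\xi-b)|\leq 4\kappa r\qquad\textrm{for each }
\xi\in[b-r,b+r].
\end{equation}
Indeed, by the Cauchy--Schwarz inequality, the absolute deviations of the
slopes from their mean sum to at most $2H\kappa$. With the exact mean,
the error at the ends of the parts is thus at most $2\kappa r$. Moving
inside a part adds at most $r/(H\eta)=\kappa r$, and rounding the mean
adds at most $\kappa r$. We set
$$\sigma_r(z)=\min\left\{r,\
\frac{\big(|Y(z)-F(b)|-4\kappa r\big)^+}{\max\{\mu,1/2\}}\right\}.$$
The bound $\sigma_r(z)\leq\Delta_r(z)$ is trivial if $|W(z)-b|\geq r$,
and otherwise it follows from (\ref{flat}) with $\xi=W(z)$. Hence,
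$\lambda(z)=(1-\kappa)\max_r\sigma_r(z)$ satisfies (S1).

Let $i$ be as in (S2). Since $1<v_i\leq w(S_i)\leq|I|$, there is a scale
$r$ with $2v_i\leq r<4v_i$. We claim that
$\sigma_r(s_i)+\sigma_r(t_i)\geq(1+\eta/2)v_i$. This implies (S2),
because $(1-\kappa)(1+\eta/2)\geq 1$.

Suppose first that $r$ is rough, or that it is smooth with $\mu\geq 1/2$.
Then $\sigma_r(z)\geq\Delta_r(z)-16\kappa r$ for each $z$. In the rough
case this is immediate. In the smooth case it holds since (\ref{flat})
and the monotonicity of $F$ give
$|Y(z)-F(b)|\geq\mu\Delta_r(z)-4\kappa r$. By (\ref{slack}), we get
$$\sigma_r(s_i)+\sigma_r(t_i)\geq\min\{r,w(S_i)\}-32\kappa r
\geq(1+\eta-128\kappa)v_i=(1+\eta/2)v_i.$$
Suppose now that $r$ is smooth with $\mu<1/2$. If one of the two
estimates equals $r\geq 2v_i$, we are done. Otherwise, their sum is at
least $2(y(S_i)-8\kappa r)$. As $i$ is poor, this is at least
$(2-64\kappa)v_i\geq(1+\eta/2)v_i$.

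\smallskip\noindent{\em The family.}
As $Y$ is known, $\lambda$ is determined by the following data.
\begin{itemize}
\item The number of scales, which is $O(\log T)$, and the set of the
rough ones.
\item The number $F(b)$, which has the form $Y(j-1)+y_jk/k'$ for an item
$j$ and integers $0\leq k\leq k'\leq T$.
\item For each smooth scale, one of the $H+1$ possible values of $\mu$.
\item For each of the constantly many rough scales $r$ and each
$k=1,\ldots,H$, the set of consecutive vertices $\{z:|W(z)-b|<kr/H\}$.
\end{itemize}
These data take $O(\log T+\log m)$ bits. We obtain $\cal L$ by
enumerating all their possible values.\qed
\end{proof}

\subsection{Dissections}
A {\em frame} is a pair $\Phi=(I,K)$, where $I$ is an interval and $K$
assigns to each vertex $z$ a set $K(z)\subseteq I$ of allowed positions.
The {\em length} of $\Phi$ is $|I|$, and its {\em vertices} are those
with $K(z)\neq\emptyset$. A {\em split} of $\Phi$ is a sequence of at
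least two frames $(I_1,K_1),\ldots,(I_\gamma,K_\gamma)$ such that
\begin{enumerate}
\item $I_1,\ldots,I_\gamma$ partition $I$ from left to right,
\item their sets of vertices, some of which may be empty, partition the
vertices of $\Phi$ from left to right,
\item $K_h(z)\subseteq K(z)$ for each $h$ and $z$.
\end{enumerate}

\begin{definition}
A dissection is a rooted tree of frames in which the root has interval
$[0,T)$ and all the vertices, the children of each internal node form a
split of it, and each leaf has length one and at most one vertex.
\end{definition}

In a dissection, each vertex $z$ belongs to exactly one leaf, whose
interval we denote by $\{P(z)\}$. The function $P$ is increasing, and
$P(z)\in K(z)$ in each frame which has $z$ as a vertex. The {\em prices
of the dissection} are $p_j=P(j)-P(j-1)$.

For each buyer $i$, there is exactly one node $\Phi$ with two different
children $(I',K')$ and $(I'',K'')$ containing $s_i$ and $t_i$,
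respectively. We say that $i$ is a {\em buyer of $\Phi$} and that these
two children are her {\em end frames}. She {\em touches} her end frames
and all the children between them. Define
$$\lo_i=\min K''(t_i)-\max K'(s_i),\qquad
\hi_i=\max K''(t_i)-\min K'(s_i).$$
These numbers depend only on the split of $\Phi$, and
$1\leq\lo_i\leq p(S_i)\leq\hi_i$. We call $i$ {\em well placed} if both
her end frames have length at most $\delta\,p(S_i)$. In this case,
\begin{equation}\label{estimate}
\lo_i\geq(1-2\delta)p(S_i)\qquad\textrm{and}\qquad
\hi_i\leq(1+2\delta)p(S_i).
\end{equation}

Let $D_0$ be the least integer with $(3/4)^{D_0}\leq\delta^2/48$, and let
$D=2D_0/\delta$.

\begin{lemma}\label{structure}
Without knowing $\bw$, one can compute in polynomial time a family
$\cal K$ of frames with the following property. There is a dissection
with prices $\bw$, with frames in $\cal K$ and with at most $2^D$
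children per node, such that
\begin{enumerate}
\item[(i)] $\lo_i\geq v_i$ for each poor loser $i$;
\item[(ii)] the sum of $w(S_i)$ over the buyers of $X^*$ who are not well
placed is at most $\delta Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a random binary tree of intervals with root $[0,T)$. For
each node $I=[a,a')$ with $|I|\geq 2$, choose $b$ uniformly among the
balanced cuts of $I$ which have a sketch in $\cal L$. Call this sketch
$\lambda_b$, and give $I$ the children $[a,b)$ and $[b,a')$. Let
$\lambda_0$ and $\lambda_T$ be the zero function, which we add to
$\cal L$.

\smallskip\noindent{\em The frames.}
For an interval $I=[a,a')$, let $g$ be the largest power of two not
exceeding $\max\{1,\kappa|I|/4\}$. The {\em cells} of $I$ are its
non-empty intersections with the sets $[kg,(k+1)g)$, for integer $k$.
There are at most $8/\kappa+2$ cells, and two points of the same cell
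differ by at most $\kappa|I|/4$. Each cell of a subinterval of $I$ lies
in a cell of $I$.

For a node $I$, set $K_I(z)=\emptyset$ if $W(z)\notin I$. Otherwise, let
$C$ be the cell containing $W(z)$ and set
$$K_I(z)=\{k\in C:\ k-a\geq\lambda_a(z),\ a'-k\geq\lambda_{a'}(z)\}.$$
By (S1), this set contains $W(z)$. The frame $(I,K_I)$ is determined by
$I$, by two members of $\cal L$, and by a set of consecutive vertices for
each cell. We obtain $\cal K$ by enumerating all such choices.

We check that $K_J(z)\subseteq K_I(z)$ for the child $J=[b,a')$ of $I$.
Let $k\in K_J(z)$. Then $k$ and $W(z)$ lie in the same cell of $I$, and
the condition on $a'$ is the same in the two frames. Since
$W(z)-a\geq b-a\geq|I|/4$, property (S1) gives
$$k-a\geq W(z)-a-\kappa|I|/4\geq(1-\kappa)(W(z)-a)\geq\lambda_a(z).$$
The other child is symmetric. So we have a binary dissection with prices
$\bw$.

\smallskip\noindent{\em Merging levels.}
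Choose $o\in\{0,\ldots,D-1\}$ uniformly and independently of the cuts.
Keep only the root, the leaves and the nodes whose depth is congruent to
$o$ modulo $D$, and attach each kept node to its closest kept proper
ancestor. The result is a dissection with prices $\bw$ and at most $2^D$
children per node.

Consider a poor loser $i$, and let $b$ be the cut which separates her
endpoints in the binary tree. Her end frames are equal to, or descend
from, the two frames created by $b$. Hence, each allowed position of
$s_i$ is at most $b-\lambda_b(s_i)$, and each allowed position of $t_i$
is at least $b+\lambda_b(t_i)$. If $v_i>1$, then (S2) gives
$\lo_i\geq v_i$. Otherwise, $\lo_i\geq 1\geq v_i$. Thus, (i) holds for
all the random choices.

Now consider any buyer $i$. Given that a node $I$ of the binary tree
contains both her endpoints, its cut separates them with probability at
most $6w(S_i)/|I|$. Along the branch containing $W(s_i)$, each length is
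at most $3/4$ of the previous one. So the probability that her endpoints
are separated at a node longer than $48w(S_i)/\delta$ is at most
$\frac\delta8\sum_{k\geq 0}(3/4)^k=\delta/2$.

The distance from the depth of the separating node to the next larger
depth congruent to $o$ is uniform in $\{1,\ldots,D\}$. It is smaller than
$D_0$ with probability at most $\delta/2$. If neither of these two events
occurs, the end frames of $i$ have length at most
$$\max\{1,(3/4)^{D_0}\cdot 48w(S_i)/\delta\}\leq\delta w(S_i),$$
where we use $w(S_i)\geq 1/\delta$. So $i$ is well placed with
probability at least $1-\delta$. By linearity of expectation, some
realization satisfies (ii).\qed
\end{proof}

\subsection{Computing a Plan of Maximum Value}
A {\em plan} consists of a dissection with frames in $\cal K$ and at most
$2^D$ children per node, an allocation vector $\bx\in[0,1]^n$, and a {\em
reservation} $B(\Phi)\in\{0,\ldots,n\}$ for each node $\Phi$. The
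reservation is the supply set aside for the buyers of the ancestors of
$\Phi$. It must be zero at the root, and each internal node $\Phi$ must
satisfy
\begin{align}
\sum_{i\textrm{ buyer of }\Phi:\ j\in S_i}x_i & \leq (c_j-B(\Phi))^+
&& \textrm{for each item }j,\label{cap}\\
\sum_{i\textrm{ buyer of }\Phi\textrm{ touching }\Psi}x_i & \leq
B(\Psi)-B(\Phi) && \textrm{for each child }\Psi.\label{res}
\end{align}
The {\em value} of the plan is
$\sum_i\big(x_i\gain_i-(1-x_i)\loss_i\big)$, where
$$\gain_i=\lo_i-\frac{(\hi_i-v_i)^+}{\epsilon},\qquad
\loss_i=\left\{\begin{array}{ll}
(v_i-\lo_i)^+/\epsilon & \textrm{ if $i$ is poor},\\
0 & \textrm{ if $i$ is rich}.
\end{array}\right.$$

\begin{lemma}\label{feasible}
The allocation vector of any plan satisfies $\ell(\bx)\leq\bc$.
\end{lemma}

\begin{proof}
Fix an item $j$ with positive load. Each node whose buyers put a positive
load on $j$ contains the vertex $j$, so these nodes lie on one branch.
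Let $\Phi$ be the deepest one. By (\ref{cap}), we have $c_j>B(\Phi)$, and
the buyers of $\Phi$ put a load of at most $c_j-B(\Phi)$ on $j$. A buyer
of a proper ancestor of $\Phi$ who wants $j$ touches the child of that
ancestor on the branch. Summing (\ref{res}) along the branch, these
buyers put a load of at most $B(\Phi)$ on $j$.\qed
\end{proof}

\begin{lemma}\label{dp}
A plan of maximum value can be computed in polynomial time.
\end{lemma}

\begin{proof}
For $\Phi\in\cal K$ and $B\in\{0,\ldots,n\}$, let $R(\Phi,B)$ be the
largest total contribution of the buyers of the nodes in a subtree with
root $\Phi$ and $B(\Phi)=B$. We set $R(\Phi,B)=-\infty$ if there is no
such subtree. For a frame of length one, $R(\Phi,B)$ is $0$ if $\Phi$ has
at most one vertex, and $-\infty$ otherwise.

For a longer frame, try all the splits $\Psi_1,\ldots,\Psi_\gamma$ into
at most $2^D$ frames of $\cal K$, and all the reservations
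$B_1,\ldots,B_\gamma\in\{B,\ldots,n\}$. There are polynomially many
choices. Each of them determines the buyers of $\Phi$ and their
coefficients $\gain_i$ and $\loss_i$. The variables of these buyers occur
only in the constraints (\ref{cap}) and (\ref{res}) of $\Phi$, so their
best contribution is the optimum of a linear program. Then $R(\Phi,B)$ is
the maximum, over all the choices, of this optimum plus
$\sum_h R(\Psi_h,B_h)$.

We fill the table by increasing length, and we trace back the best entry
$R(\Phi,0)$ among the frames which can be the root.\qed
\end{proof}

\begin{lemma}\label{goodplan}
There exists a plan of value at least $(1-8\epsilon)\opt$.
\end{lemma}

\begin{proof}
Take the dissection of Lemma~\ref{structure}. A buyer or an item is {\em
inside} a node if both its endpoints are vertices of the node. We keep a
set of {\em alive} buyers, initially the well placed buyers of $X^*$.
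Going from the root to the leaves, we define the reservations and remove
some buyers, so that each processed node $\Phi$ satisfies the following
invariant:
\begin{quote}
each item $j$ inside $\Phi$ is wanted by at most $(c_j-B(\Phi))^+$ alive
buyers inside $\Phi$.
\end{quote}
It holds at the root, with reservation zero, and later removals cannot
destroy it.

Let $\Psi$ be a child of a processed node $\Phi$. Among the alive buyers
of $\Phi$ who touch $\Psi$, let $e$ have $\Psi$ as an end frame, and let
$f$ be the number of the others. Set $B(\Psi)=B(\Phi)+e+f$. This is at
most $n$, as no buyer is counted twice along a branch. The $f$ buyers
want all the items inside $\Psi$. By the invariant for $\Phi$, each such
item $j$ is thus wanted by at most $(c_j-B(\Phi)-f)^+$ alive buyers
inside $\Psi$.

Now repeat the following step $e$ times. Among the alive buyers inside
$\Psi$, take an inclusion-minimal set whose bundles cover all the items
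wanted by these buyers, and remove it. Each step lowers every positive
load due to the alive buyers inside $\Psi$ by at least one. So the
invariant holds for $\Psi$ afterwards.

At the end, let $x_i=1$ for the alive buyers and $x_i=0$ for the others.
The invariant gives (\ref{cap}), and the choice of the reservations gives
(\ref{res}). Hence, we have a plan.

A minimal cover by subpaths uses each item at most twice. Therefore, the
buyers removed in one step have total target price at most twice the
length of $\Psi$. We charge the $e$ steps to the $e$ buyers who have
$\Psi$ as an end frame. They are well placed, so each buyer $i\in X^*$ is
charged at most $2\delta w(S_i)$ for each of her two end frames. Together
with Lemma~\ref{structure}(ii), this shows that
\begin{equation}\label{removed}
\sum_{i\in X^*:\ x_i=0}w(S_i)\leq 5\delta Q.
\end{equation}

It remains to evaluate the plan. A buyer outside $X^*$ has $\loss_i=0$,
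either because she is rich or by Lemma~\ref{structure}(i). A buyer of
$X^*$ with $x_i=0$ has $\loss_i\leq w(S_i)/(\eta\epsilon)$, since
$v_i\leq y(S_i)\leq w(S_i)/\eta$ if she is poor. For an alive buyer,
(\ref{estimate}) and $v_i\geq p^*(S_i)$ give
$$\gain_i\geq(1-2\delta)w(S_i)-
\frac{2\delta w(S_i)+w(S_i)-p^*(S_i)}{\epsilon}.$$
By (\ref{removed}), the value of the plan is at least
$$\Big(1-5\delta-2\delta-\frac{2\delta}{\epsilon}
-\frac{5\delta}{\eta\epsilon}\Big)Q-\frac{Q-\opt}{\epsilon}.$$
The coefficient in brackets is
$1-7\epsilon^5-2\epsilon^4-5\epsilon\geq 1-6\epsilon$, and the claim
follows from (\ref{total}).\qed
\end{proof}

\subsection{The Approximation Algorithm}
Algorithm {\sf Highway} combines the previous steps. It is deterministic,
as the random choices of Lemma~\ref{structure} only serve the analysis.

\medskip
\noindent{\sf Highway}({\sf input}: highway instance, $\epsilon$; {\sf
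output}: solution):
\begin{enumerate}
\item scale the values and compute the prices $\by$ of an equilibrium for
$\epsilon\bc$;
\item compute $\cal K$ and a plan of maximum value, with allocation
vector $\bx$ and prices $\bp$;
\item let $x'_i=1$ if $i$ is rich and $p(S_i)<v_i$, and $x'_i=x_i$
otherwise;
\item compute an equilibrium $(\widetilde\bx,\widetilde\bp)$ for
$(1-\epsilon)\ell(\bx')$;
\item round $(\widetilde\bx,\widetilde\bp)$ by Lemma~\ref{rounding}, undo
the scaling and {\bf return} the result.
\end{enumerate}

\begin{theorem}\label{ptas}
For each fixed $\epsilon$, Algorithm {\sf Highway} runs in polynomial
time and returns a solution of revenue at least $(1-9\epsilon)\opt$.
Hence, the envy-free highway problem with limited supply admits a PTAS.
\end{theorem}

\begin{proof}
The running time follows from Lemmas~\ref{structure} and~\ref{dp}. The
contribution of buyer $i$ to $\rev(\bx',\bp)-\envy(\bx',\bp)/\epsilon$ is
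$$x'_i\Big(p(S_i)-\frac{(p(S_i)-v_i)^+}{\epsilon}\Big)
-(1-x'_i)\frac{(v_i-p(S_i))^+}{\epsilon}.$$
We claim that this is at least her contribution to the value of the plan.
If $i$ is poor, or if $p(S_i)\geq v_i$, then $x'_i=x_i$ and the claim
follows from $\lo_i\leq p(S_i)\leq\hi_i$. Otherwise, the expression
equals $p(S_i)\geq x_i\gain_i$. By Lemma~\ref{goodplan}, we conclude that
$$\rev(\bx',\bp)-\envy(\bx',\bp)/\epsilon\geq(1-8\epsilon)\opt.$$

By Lemmas~\ref{reference} and~\ref{feasible}, we have
$\ell(\bx')\leq(1+\epsilon)\bc$. So
$\ell(\widetilde\bx)\leq(1-\epsilon)\ell(\bx')\leq\bc$, that is,
$(\widetilde\bx,\widetilde\bp)$ is feasible. By Lemma~\ref{repair} with
$\tau=\epsilon$, it is envy-free and its revenue is at least
$(1-\epsilon)(1-8\epsilon)\opt$. The final rounding loses nothing, since
$\alpha=1$.\qed
\end{proof}

Unlimited supply is a special case of our problem. By \cite{ERRS09}, the
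PTAS therefore cannot be improved to an FPTAS unless {\sf P} $=$ {\sf
NP}.

\section{Results for Sharp Demands}
We now give each highway buyer a {\em sharp demand} $d_i\geq 1$. She
wants exactly $d_i$ copies of each item of $S_i$, which are worth
$d_iv_i$ to her and cost $d_ip(S_i)$, and anything less is worthless.
Envy-freeness is defined as before, while in loads and revenue buyer $i$
counts $d_i$ times. The demands are integers given in unary. In contrast
with \cite{BFM13,CDGZ12}, the buyers do not choose among the items. An
instance is {\em $\theta$-small} if $d_i\leq\theta c_j$ for each buyer
$i$ and each $j\in S_i$.

\subsection{Inapproximability Result}
As in \cite{BFM13}, the hardness comes from buyers who cannot be served
but still constrain the prices. Let ${\rm is}(G)$ be the size of a
largest independent set of a graph $G$ with $k$ vertices. For any
$\epsilon>0$, given $G$ and an integer $C\leq k$, it is {\sf NP}-hard to
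distinguish ${\rm is}(G)\geq C$ from ${\rm is}(G)\leq C/k^{1-\epsilon}$
\cite{Z07}.

\begin{theorem}\label{sharphard}
Let $\epsilon>0$. Unless {\sf P} $=$ {\sf NP}, the highway problem with
sharp demands has no $m^{1-\epsilon}$-approximation and, for each integer
$q\geq 1$, it has no $(1+1/q-\epsilon)$-approximation on $(1/q)$-small
instances.
\end{theorem}

\begin{proof}
Let $G$ have vertex set $\{1,\ldots,k\}$, and let $q\geq 0$ and $L\geq 0$
be integers. The highway has vertices
$a_1<\cdots<a_k<b_1<\cdots<b_k$, so that $m=2k-1$, and each supply is
$C$. Give each edge a {\em base price} of $1$, except for the middle edge
$(a_k,b_1)$, which has base price $L+1$. The path from $a_g$ to $b_h$
then has base price $L+k+h-g$. There are two kinds of buyers.
\begin{itemize}
\item For each vertex $g$ of $G$, a {\em vertex buyer} wants the path
from $a_g$ to $b_g$, with demand $1$ and value $L+k$.
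\item For each ordered pair $(g,h)$ of adjacent vertices, $q+1$ {\em
blockers} want the path from $a_g$ to $b_h$, with demand
$\lfloor C/(q+1)\rfloor+1$ and value $L+k+h-g+1$ per copy.
\end{itemize}

Consider a solution, and let $\pi_{gh}$ be the price of the path from
$a_g$ to $b_h$. All the blockers want the middle edge, so at most $q$ of
them win. Hence, $\pi_{gh}\geq L+k+h-g+1$ for each adjacent pair $(g,h)$.
For such a pair we get
$\pi_{gg}+\pi_{hh}=\pi_{gh}+\pi_{hg}\geq 2(L+k)+2$, so the two vertex
buyers cannot both win. As all the values are at most $L+2k$,
\begin{equation}\label{upper}
\opt\leq(L+2k)\Big({\rm is}(G)+\frac{qC}{q+1}+q\Big).
\end{equation}

Conversely, let $A$ be an independent set of size $C$. Set
$\phi(a_g)=\phi(b_g)=0$ for $g\in A$, and $\phi(a_g)=-1$, $\phi(b_g)=1$
for $g\notin A$. Add $\phi(j)-\phi(j-1)$ to the base price of each edge
$j$. The prices remain non-negative. The vertex buyers of $A$ face
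exactly their values, and the other vertex buyers face higher prices.
Each blocker faces at least her value, as one vertex of her pair is
outside $A$. Serving the vertex buyers of $A$ shows that
$\opt\geq(L+k)C$.

For the first claim, take $q=L=0$. Then $\opt\geq kC$ if
${\rm is}(G)\geq C$, while $\opt\leq 2k\cdot{\rm is}(G)$ by
(\ref{upper}). The claim follows from \cite{Z07}, applied with
$\epsilon/2$.

For the second claim, fix $q\geq 1$ and $0<\zeta<1$. It is {\sf NP}-hard
to distinguish ${\rm is}(G)\geq C$ from ${\rm is}(G)\leq\zeta C$. We may
assume $C\geq q(q+1)/\zeta$, as smaller values of $C$ can be handled by
enumeration. Then the instance is $(1/q)$-small. Take
$L=\lceil k/\zeta\rceil$. If ${\rm is}(G)\leq\zeta C$, then (\ref{upper})
gives $\opt\leq(1+\zeta)\big(\frac q{q+1}+2\zeta\big)(L+k)C$. The gap
tends to $1+1/q$ as $\zeta$ tends to zero.\qed
\end{proof}

\subsection{The Approximation Algorithm}
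By Theorem~\ref{sharphard}, a loss which depends on $\theta$ cannot be
avoided. We conclude by showing that it vanishes with $\theta$. The
rounding groups the buyers by demand, a standard device for packing
problems \cite{CMS07,KS04}.

\begin{theorem}\label{sharpalg}
For any fixed $\epsilon>0$ and $0<\theta<1/25$, a solution of revenue at
least $(1-5\sqrt\theta-\epsilon)\opt$ can be computed in polynomial time
on $\theta$-small highway instances.
\end{theorem}

\begin{proof}
Let $\tau=\sqrt\theta$. By slightly increasing $\theta$ and decreasing
$\epsilon$, we may assume that $\tau$ is rational. Replace each buyer $i$
by $d_i$ copies with demand one and value $v_i$. This does not decrease
the optimum, so Theorem~\ref{ptas} gives a solution of the new instance
with revenue at least $(1-\epsilon)\opt$. Apply Lemma~\ref{repair} to it,
with parameter $5\tau$, and let $x_i$ be the average allocation of the
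copies of $i$. We obtain an envy-free outcome $(\bx,\bp)$ of the original
instance, with loads at most $(1-5\tau)\bc$ and revenue at least
$(1-5\tau)(1-\epsilon)\opt$.

For $h\geq 0$, let $N_h=\{i:(1+\tau)^h\leq d_i<(1+\tau)^{h+1}\}$. For
each non-empty class $N_h$, maximize $\sum_{i\in N_h}d_ip(S_i)x'_i$
subject to $\lfloor x_i\rfloor\leq x'_i\leq\lceil x_i\rceil$ and
$$\sum_{i\in N_h:\ j\in S_i}x'_i\leq
\Big\lceil\sum_{i\in N_h:\ j\in S_i}x_i\Big\rceil
\qquad\textrm{for each item }j.$$
By total unimodularity, there is an integral optimum. The resulting
outcome $(\bx',\bp)$ has at least the revenue of $(\bx,\bp)$. It is
envy-free, since the integral entries of $\bx$ are unchanged.

Only the classes with $(1+\tau)^h\leq\theta c_j$ can use item $j$. Its
new load is therefore at most
$$(1+\tau)(1-5\tau)c_j+\sum_{h:\ (1+\tau)^h\leq\theta c_j}(1+\tau)^{h+1}
\leq(1-4\tau)c_j+\frac{(1+\tau)^2}{\tau}\,\theta c_j\leq c_j,$$
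so $(\bx',\bp)$ is a solution.\qed
\end{proof}

\end{document}
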